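# Which Forbidden Subposets Make ℵ₀-Categorical Posets Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the finite posets $P$ for which every $\aleph_0$-categorical poset that does not embed $P$ has a decidable first-order theory. In 1981 Schmerl gave such a characterization with three exceptions; ours has none. The posets in question are the subposets of the four-element fence $N$, of a three-element fence with two isolated points added, and of a two-element chain with any number of isolated points added. For every other $P$, continuum many countable $\aleph_0$-categorical posets do not embed $P$. The main step is a decomposition that reduces the posets under study to forests and to chains connected by relations that are monotone up to the reversal of blocks.

*Keywords:* $\aleph_0$-categoricity, decidability, partial orders, forbidden substructures, quantifier elimination

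## 1 Introduction

A countable structure is $\aleph_0$-categorical if its first-order theory determines it among countable structures. This strong finiteness condition does not imply that the theory is decidable: there are continuum many $\aleph_0$-categorical theories in a finite vocabulary [2, 4, 5]. Within particular classes of structures the implication can hold. For example, every $\aleph_0$-categorical linear order has a decidable theory [7].

In this paper we study the classes of posets that are defined by one forbidden subposet. A poset is *$P$-free* if it has no induced subposet isomorphic to $P$. Schmerl proved that an $\aleph_0$-categorical poset has a decidable theory if it has finite width or is $N$-free [8]. He then characterized, with three exceptions, the finite posets $P$ for which all $\aleph_0$-categorical $P$-free posets have decidable theories [9]. To the best of our knowledge the exceptions have remained open. We complete the characterization.

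To state the result, let $C_2$ be the two-element chain. Let $V$ consist of one element below two incomparable elements, and let $\Lambda$ be its dual. The poset $N$ has four elements, and its only relations are $a<b$, $c<b$, and $c<d$. For a number $r$, we write $P+r$ for $P$ together with $r$ new isolated points.

**Theorem 1.** *For a finite poset $P$, the following statements are equivalent:*

1. *Every $\aleph_0$-categorical $P$-free poset has a decidable theory.*
2. *Up to isomorphism, there are fewer than $2^{\aleph_0}$ countable $\aleph_0$-categorical $P$-free posets.*
3. *$P$ embeds into $N$, into $V+2$, into $\Lambda+2$, or into $C_2+r$ for some $r$.*

Most of the work goes into the next theorem. Its proof is an induction that needs *colored posets*, that is, posets with finitely many additional unary relations.

**Theorem 2.** *Let $P$ be $V+2$, $\Lambda+2$, or $C_2+r$ with $r\ge1$. Every $\aleph_0$-categorical $P$-free colored poset has a decidable theory.*

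The $(V+2)$-free posets include all posets of width three and all $V$-free posets, which are forests. They also allow two chains to be connected, through an antichain below them, in an order-reversing way. We show that the elements whose orbits contain infinite antichains fall into linearly ordered levels, and that the deviations from this linear order are confined to pieces that can be contracted. What remains consists of finitely many chains and of relations between them that are monotone up to the reversal of blocks. For such structures we prove an effective quantifier elimination.

The list in Theorem 1 cannot be extended. In particular, $V$ tolerates two isolated points, but $N$ does not tolerate even one.

**Theorem 3.** *If $P$ is $N+1$, $V+3$, or $\Lambda+3$, then there are $2^{\aleph_0}$ pairwise non-isomorphic countable $\aleph_0$-categorical $P$-free posets.*

**Related Work.** The closest work is Schmerl's. From [8] we use the theorem on $N$-free posets and a theorem on expansions by linear orders. A major part of his characterization in [9] is a decidability theorem for posets of finite *weak width*. We claim no novelty for the cases of Theorem 1 that he decided. Except for the $N$-free case we include proofs of them, so that our result does not depend on the case analysis of [9]. Our quantifier elimination extends the argument for linear orders with monotone relations given by Simon [10]. The contraction of pieces is an application of the composition method of Feferman and Vaught [3].

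**Organization of This Paper.** Section 2 collects terminology and the results that we cite. Section 3 develops three tools, which are combined in Section 4 to prove Theorem 2. Section 5 proves Theorems 3 and 1.

## 2 Review of Posets and ℵ₀-Categorical Structures

All structures are countable and have a finite relational vocabulary. A structure is *decidable* if its first-order theory is. A structure that is first-order interpretable, without parameters, in a decidable structure is decidable.

A permutation group is *oligomorphic* if it has finitely many orbits on $n$-tuples for every $n$. By the Ryll-Nardzewski theorem, a structure is $\aleph_0$-categorical if, and only if, its automorphism group is oligomorphic [6]. We count finite structures as $\aleph_0$-categorical. Unless another group is named, *orbit* and *invariant* refer to the full automorphism group. Objects in the same orbit are *conjugate*.

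The *width* of a poset is the supremum of the sizes of its antichains. A poset of finite width $w$ is a union of $w$ chains [1]. "Above" and "below" are meant strictly, and "almost all" means all but finitely many.

We use two standard consequences of $\aleph_0$-categoricity. First, the connected components of an invariant graph have bounded diameter, since pairs at different distances lie in different orbits. Second, an invariant subset of a poset that contains no infinite antichain has finite width. Indeed, the set is definable, and if it had arbitrarily large finite antichains, compactness would give a countable model of the same theory in which it has an infinite one.

**Fact 4** (Schmerl [8, Corollary 3.3]). *Every $\aleph_0$-categorical structure has an $\aleph_0$-categorical expansion by a linear order.*

**Fact 5** (Schmerl [8, Theorem 7.7]). *Every $\aleph_0$-categorical $N$-free poset (a "reticle") is decidable.*

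**Fact 6** (Feferman and Vaught [3]). *A disjoint union of finitely many decidable structures, with unary relations marking the parts, is decidable.*

**Fact 7.** *There are $2^{\aleph_0}$ pairwise non-isomorphic infinite $\aleph_0$-categorical simple graphs.*

Fact 7 follows from Henson's result for directed graphs [5] and the standard bi-interpretation of structures with graphs [6, Section 5.5].

A $V$-free poset is one in which the elements above any given element form a chain. In such a poset, having a common upper bound is an equivalence relation. Its classes are the components of the comparability graph, and we simply call them *components*.

**Lemma 8.** *Every $\aleph_0$-categorical $V$-free colored poset is decidable.*

*Proof.* We may assume that the colors $1,\dots,k$ partition the poset. For each element $x$ of color $i$, add a new element $x'$ below $x$ and $i$ new minimal elements below $x'$, and take the transitive closure. The result is $\aleph_0$-categorical and $V$-free, hence $N$-free, and so it is decidable by Fact 5.

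The old elements are those with a two-element chain below them. The element $x'$ is the only new element whose least strict upper bound is $x$. Hence the original colored poset is interpretable in the new poset. □

## 3 Decidability of Structures Assembled from Smaller Parts

This section provides a way of contracting parts of a poset, a decidability criterion for structures made of chains, and a way of finding such chains.

### 3.1 Uniform Equivalence Relations

Let $M$ be an $\aleph_0$-categorical colored poset whose colors are its orbits.

**Definition 9** (Uniform Equivalence Relation). An invariant equivalence relation $E$ on $M$ is *uniform* if, for $x$ and $y$ in different classes, the truth of $x<y$ depends only on the classes and the colors of $x$ and $y$.

The *quotient* $M/E$ has the classes as its elements. It has a unary relation for each orbit of classes. For all colors $c,d$ it has a binary relation $R_{c,d}$, which holds of $(\xi,\eta)$ if $\xi\ne\eta$ and some element of color $c$ in $\xi$ is below some element of color $d$ in $\eta$.

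**Lemma 10.** *If $E$ is uniform, $M/E$ is decidable, and every class induces a decidable colored poset, then $M$ is decidable.*

*Proof.* Choose representatives $K_1,\dots,K_t$ of the orbits of classes. Consider the pairs $(\xi,u)$ where $\xi$ is conjugate to $K_i$ and $u\in K_i$. Give such a pair the color $c(u)$ of $u$. Put $(\xi,u)<(\eta,v)$ if either $\xi=\eta$ and $u<v$, or $R_{c(u),c(v)}(\xi,\eta)$ holds. By uniformity the resulting structure is isomorphic to $M$. Thus $M$ is interpretable in the disjoint union of $M/E,K_1,\dots,K_t$, and Fact 6 applies. □

### 3.2 Quantifier Elimination for Staircases

In this subsection, "invariant" refers to a given group $G$.

**Definition 11** (Simple Map, Staircase). An invariant map $g$ between linear orders is *simple* if its domain has an invariant equivalence relation with convex classes, called *blocks*, such that for all $a<a'$:

- $g(a)\ge g(a')$ if $a$ and $a'$ lie in the same block;
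- $g(a)\le g(a')$ otherwise.

A relation $R\subseteq A\times B$ between linear orders is a *staircase* if every set $R(a)=\{b\mid R(a,b)\}$ is an initial segment of $B$ and the map $a\mapsto R(a)$ is simple with respect to inclusion.

Every invariant weakly increasing map is simple, with singleton blocks.

**Lemma 12.** *Let $G$ be a group of automorphisms of a structure $Q$, with finitely many orbits on pairs. Let $Q$ be partitioned into finitely many invariant sets, each carrying an invariant linear order. Suppose that all relations of $Q$ are unary or binary, and that the restriction of each binary relation to each product of two parts is a Boolean combination of staircases and their converses. Then $Q$ is decidable.*

*Proof.* Concatenate the parts into one linear order. Let $\Gamma$ be the set of its initial segments, a complete linear order under inclusion on which $G$ acts. Identify $x\in Q$ with $\{y\mid y\le x\}\in\Gamma$.

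A *term* is a finite composition of simple maps from invariant subsets of $\Gamma$ to $\Gamma$. The symbol $\lhd$ stands for $<$ or $\le$. A comparison involving an undefined term is false.

Let $\mathcal B$ be the Boolean algebra of binary relations on $Q$ generated by the invariant unary conditions on either argument and by the comparisons $t(x)\lhd t'(y)$ of terms. Its members are invariant, so $\mathcal B$ is finite. It is closed under converses and contains equality. It also contains every staircase $R\subseteq A\times B$ between parts. For this, let $g(a)$ consist of $R(a)$ and all parts preceding $B$. Then $g$ is simple, and $R(a,b)$ says that $a\in A$, $b\in B$, and $b\le g(a)$.

**Claim.** *For simple $g$, the relation $g(\gamma)\lhd\delta$ on $\Gamma$ is a Boolean combination of invariant unary conditions and of comparisons between $\gamma$ and $h(\delta)$ for simple maps $h$.*

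*Proof.* Let $S_\delta=\{\gamma\in\operatorname{dom}g\mid g(\gamma)\lhd\delta\}$. This set grows with $\delta$. If it meets a block, then it contains all earlier blocks and a final segment of that block. Hence $\delta$ *splits* at most one block, meaning that the block meets both $S_\delta$ and its complement.

Let $X_\delta$ be the union of the blocks contained in $S_\delta$, and let $W_\delta$ be the union of the blocks that meet $S_\delta$. Put $Y_\delta=X_\delta\cup(W_\delta\setminus S_\delta)$. These are initial segments of $\operatorname{dom}g$, and
$$X_\delta\subseteq Y_\delta\subseteq W_\delta,\qquad S_\delta=X_\delta\cup(W_\delta\setminus Y_\delta).$$
Within $\operatorname{dom}g$, an initial segment $X$ is defined by $\gamma<\sup X$ or by $\gamma\le\sup X$. For each of our three segments, which form applies is an invariant condition on $\delta$. It therefore suffices to show that the three suprema are simple functions of $\delta$.

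The maps $\delta\mapsto\sup X_\delta$ and $\delta\mapsto\sup W_\delta$ are weakly increasing. For the third map, call $\delta$ and $\delta'$ equivalent if they are equal or split the same block. The classes are convex, and $Y_\delta$ weakly decreases on each class. If $\delta<\delta'$ are inequivalent, then $Y_\delta\subseteq W_\delta\subseteq X_{\delta'}\subseteq Y_{\delta'}$. □

Applying the claim repeatedly, we can remove all maps from the $y$-side of a comparison. Thus every relation in $\mathcal B$ is a finite disjunction of conjunctions of invariant unary conditions, *lower bounds* $t(x)\lhd y$, and *upper bounds* $y\lhd t(x)$. Fix one such expression for each member of $\mathcal B$.

We now eliminate quantifiers in the finite vocabulary that names all invariant subsets of $Q$ and all members of $\mathcal B$. It suffices to treat
$$\exists y\,\bigl(S(y)\wedge\beta_1\wedge\dots\wedge\beta_m\bigr),$$
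where $S$ is an invariant set and each $\beta_i$ is a bound on $y$ in terms of one other variable. Lower bounds define nested final segments, and upper bounds define nested initial segments. So the formula holds exactly if $S\neq\emptyset$, each single bound can be satisfied in $S$, and each pair of a lower and an upper bound can be satisfied in $S$.

The condition for a single bound is an invariant unary condition. For a pair of bounds, put
$$T_\gamma=\{\delta\in\Gamma\mid \exists y\in S\ (\gamma\lhd y\lhd'\delta)\}.$$
This is a final segment that shrinks as $\gamma$ grows. Hence $n(\gamma)=\inf T_\gamma$ is invariant and weakly increasing. Depending on an invariant condition on $\gamma$, membership of $\delta$ in $T_\gamma$ is equivalent to $n(\gamma)<\delta$ or to $n(\gamma)\le\delta$. Substituting terms for $\gamma$ and $\delta$ gives a relation in $\mathcal B$.

Only finitely many bounds and sets $S$ occur. All replacements can therefore be read from a fixed finite table, and the elimination decides every sentence. □

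### 3.3 Invariant Partitions into Chains

An arbitrary partition into chains may destroy $\aleph_0$-categoricity. We show that a suitable one does not.

**Lemma 13.** *Let $X$ be a poset of finite width with more than one element and a transitive automorphism group. If its incomparability graph is connected and has finite diameter, then its comparability graph is disconnected.*

*Proof.* Suppose that the comparability graph is connected. Then $X$ has no minimal element, since by transitivity it would otherwise be an antichain. Call a subset *bounded* if it has a lower bound in $X$. Every maximal chain is unbounded.

Write $X$ as a union of chains $X_1,\dots,X_w$. For an unbounded chain $C$, some $C\cap X_i$ is coinitial in $C$. Being unbounded, this set is also coinitial in $X_i$. So only finitely many sets arise as upward closures of unbounded chains.

By transitivity, all elements belong to the same number of these sets. As the sets are upward closed, comparable elements belong to the same ones. By connectedness, the upward closure of every unbounded chain is $X$.

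It follows that $X$ is downward directed, so finite unions of bounded sets are bounded. It also follows that $\{y\mid y\not\le x\}$ is bounded for every $x$, because it is a union of $w$ chains whose upward closures omit $x$.

If $Y$ has the lower bound $x$, then $Y$ and its neighbors in the incomparability graph lie in the bounded set $\{x\}\cup\{y\mid y\not\le x\}$. By induction, all balls of finite radius are bounded. Thus $X$ has a least element, a contradiction. □

**Lemma 14.** *Let $Z$ be an invariant subset of finite width of an $\aleph_0$-categorical colored poset $M$. There is an oligomorphic group $G\le\operatorname{Aut}(M)$ such that $Z$ is a disjoint union of finitely many $G$-invariant chains.*

*Proof.* Let $w$ be the width of $Z$. Define invariant equivalence relations on $Z$ as follows. The classes of $E_0$ are the orbits. The relation $E_{2i+1}$ divides each $E_{2i}$-class into the components of its incomparability graph. The relation $E_{2i+2}$ divides each $E_{2i+1}$-class into the components of its comparability graph.

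The stabilizer of a class is transitive on it. By Lemma 13, an $E_{2i+1}$-class that is not a singleton divides into between $2$ and $w$ classes, each of smaller width. Hence $E_{2w}$ is equality.

Adjoin the sets $Z/E_i$ for $i\le2w$ and the quotient maps to $M$. The result is $\aleph_0$-categorical. Expand it by a linear order using Fact 4, and let $G$ be the automorphism group of the expansion, acting on $M$.

Label $x\in Z$ by recording its $E_0$-class and, for each $i<w$, the position of its $E_{2i+2}$-class among the subclasses of its $E_{2i+1}$-class. There are finitely many labels, and they are $G$-invariant. Two distinct elements with the same label are first separated by some $E_m$ with $m$ odd, so they are comparable. □

## 4 Posets Without C₂ + r or V + 2 Are Decidable

We now prove Theorem 2. Throughout, $M$ is an $\aleph_0$-categorical colored poset whose colors are its orbits. We first describe a decomposition that is shared by both cases, and then construct it in each of them.

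Call an element *wide* if its orbit contains an infinite antichain. Let $F$ be the set of wide elements and let $Z=M\setminus F$. The set $Z$ has finite width. For $x\in F$ put
$$D(x)=\{z\in Z\mid z<x\},\qquad U(x)=\{z\in Z\mid x<z\}.$$
The following observation will be used to show that elements are wide.

**Lemma 15.** *Let $A$ be an infinite antichain and $m$ a number. For each $a\in A$, let $z_a$ be an element that is not above $a$ but is above all but at most $m$ members of $A$. Then the elements $z_a$ include an infinite antichain. The same holds with "below" in place of "above".*

*Proof.* Draw an arc from $a$ to $a'\ne a$ if $z_a$ is not above $a'$. Out-degrees are bounded, so Ramsey's theorem gives an infinite set without arcs. For distinct $a,a'$ in this set, $z_a$ is above $a'$ and $z_{a'}$ is not. Hence $z_a\not\le z_{a'}$. □

### 4.1 Layerings

Let $\lambda$ map $F$ onto a linear order, whose members we call *levels*, such that the relation $\lambda(x)\le\lambda(y)$ is invariant. A pair $\{x,y\}\subseteq F$ is a *defect* if the equivalence
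$$x<y\iff\lambda(x)<\lambda(y)$$
fails for $(x,y)$ or for $(y,x)$. The components of the graph of defects are the *clusters*.

**Definition 16** (Layering). The map $\lambda$ is a *layering* if it satisfies the following four conditions.

**(L1)** The two elements of a defect have equal or consecutive levels.

Since clusters have finite diameter, the levels of a cluster then form a finite interval. An element is a *top element* if it lies on the highest level of its cluster.

**(L2)** $D(x)$ depends only on $\lambda(x)$.

**(L3)** $U(x)=U(y)$ if $x$ and $y$ are top elements of the same cluster, and also if they are non-top elements on the same level.

**(L4)** There are no $z,z'\in Z$ and top elements $x_0,\dots,x_4$, on one level and in five different clusters, such that the sets $U(x_i)\cap\{z,z'\}$ are, in this order, $\{z,z'\}$, $\{z\}$, $\{z'\}$, $\emptyset$, $\emptyset$, with $z\neq z'$.

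Given a layering, call two clusters *similar* if they are conjugate, have the same highest level, and their top elements have the same set $U$. Let $E_\lambda$ be the equivalence relation whose classes are the singletons in $Z$ and the unions of the similarity classes of clusters.

**Lemma 17.** *For every layering $\lambda$, the relation $E_\lambda$ is uniform and $M/E_\lambda$ is decidable.*

*Proof.* For $x\in F$, the number of steps from $\lambda(x)$ to the highest level of its cluster depends only on the color $c$ of $x$. So $c$ and the $E_\lambda$-class $\xi$ of $x$ determine $\lambda(x)$. By (L2) and (L3) they also determine $D(x)$ and $U(x)$. Denote these values by $\lambda_c(\xi)$, $D_c(\xi)$, and $U_c(\xi)$. Elements of different clusters are ordered according to their levels. This proves uniformity.

Use Lemma 14 to obtain a group $G$ and a partition of $Z$ into $G$-invariant chains $Z_1,\dots,Z_s$, each of which we may take to be of one color. Let $O$ be a $G$-orbit of $E_\lambda$-classes in $F$. For $\xi\in O$, let $\tau(\xi)$ be its highest level. Let $u_j(\xi)$ be the initial segment of $Z_j$ consisting of the elements that are not above the top elements of $\xi$.

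*Ordering the Classes on One Level.* Fix a level $I$ for which $Y=\{\xi\in O\mid\tau(\xi)=I\}$ is nonempty. The stabilizer of $I$ in $G$ is transitive on $Y$.

For fixed $j$ and $k$, say that a pair $(\xi,\eta)$ from $Y$ has the *pattern* $(\sigma,\sigma')\in\{-,0,+\}^2$ if $\sigma$ and $\sigma'$ are the directions in which $u_j$ and $u_k$ change from $\xi$ to $\eta$. By transitivity, if a pattern occurs, then every $\xi\in Y$ starts a pair with this pattern and a pair with the opposite pattern.

The patterns $(+,+)$ and $(+,-)$ cannot both occur. Otherwise take $\xi_0\in Y$, and choose $\xi_1,\xi_2,\xi_3$ with the patterns $(-,+)$, $(+,-)$, $(+,+)$ from $\xi_0$. Choose $\xi_4$ with the pattern $(+,+)$ from $\xi_3$. Pick
$$z\in\bigl(u_j(\xi_2)\cap u_j(\xi_3)\bigr)\setminus u_j(\xi_0),\qquad z'\in\bigl(u_k(\xi_1)\cap u_k(\xi_3)\bigr)\setminus u_k(\xi_0).$$
Then $z$, $z'$, and top elements of $\xi_0,\dots,\xi_4$ violate (L4).

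Nor can $(+,0)$ and $(0,+)$ both occur, since a step $(+,0)$ followed by a step $(0,+)$ or $(0,-)$ would produce both patterns just considered. So the kernels of the maps $u_j$ on $Y$ are nested. Distinct members of $Y$ differ in some $u_j$, by the definition of similarity. Hence either $|Y|=1$ or some $u_j$ is injective on $Y$. With respect to the linear order that this $u_j$ induces, each $u_k$ is weakly increasing or weakly decreasing.

All levels in $\tau(O)$ are conjugate under $G$, so the same $j$ and the same directions work for all of them. Order $O$ first by $\tau$ and then by $u_j$. This linear order is $G$-invariant.

*Checking the Relations.* Let $c$ be a color that occurs in the classes of $O$. If $\tau(\xi)=\tau(\eta)$, then $\lambda_c$ and $D_c$ agree on $\xi$ and $\eta$. So does $U_c$, unless $c$ is a color of top elements.

If $\tau(\xi)<\tau(\eta)$, then $\lambda_c(\xi)<\lambda_c(\eta)$, because both levels arise by taking the same number of immediate predecessors. Thus the elements of color $c$ in $\xi$ are below those in $\eta$. This gives $D_c(\xi)\subseteq D_c(\eta)$ and $U_c(\xi)\supseteq U_c(\eta)$.

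Consequently, the following maps define staircases, where $\xi$ ranges over $O$, the color $d$ occurs in an orbit $O'$, and $z$ ranges over $Z_j$:
$$\xi\mapsto\{\eta\in O'\mid\lambda_d(\eta)<\lambda_c(\xi)\},\qquad z\mapsto\{z'\in Z_k\mid z'<z\},$$
$$\xi\mapsto Z_k\cap D_c(\xi),\qquad \xi\mapsto Z_k\setminus U_c(\xi).$$
The first three maps are weakly increasing. The last is either weakly increasing or simple with the fibers of $\tau$ as blocks.

On each product of parts, every relation $R_{c,d}$ is a Boolean combination of these staircases, their converses, and equality. Equality is itself a Boolean combination of the order of a part and its converse. Lemma 12 applies. □

### 4.2 The Layering of a (C₂ + r)-Free Poset

**Lemma 18.** *If $M$ is $(C_2+r)$-free, then it has a layering whose clusters are finite.*

*Proof.* Let $\mathcal L$ be the set of infinite maximal antichains. If $A\in\mathcal L$ and $z\notin A$, then $z$ is comparable with a member of $A$. It is therefore incomparable with fewer than $r$ members. We write $z\prec A$ or $A\prec z$ according to whether $z$ is below or above almost all of $A$. Note that $z\prec A\prec z'$ implies $z<z'$.

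Let $A,B\in\mathcal L$ be distinct. Then $|A\cap B|<r$, and all elements of $B\setminus A$ lie on the same side of $A$. Write $A<B$ if $A\prec b$ for all $b\in B\setminus A$; equivalently, if $a\prec B$ for all $a\in A\setminus B$. Exactly one of $A<B$ and $B<A$ holds.

If $A<B<C$, then every element of $A\setminus B$ is below every element of $C\setminus B$. This shows both that $A<C$ and that $A\cap C\subseteq B$. So $\mathcal L$ is linearly ordered, and the sets $A\cap C$ with $C>A$ are nested, as are those with $C<A$. Hence fewer than $2r$ elements of $A$ belong to another member of $\mathcal L$.

A wide element $x$ lies in an infinite antichain of its conjugates. Almost all members of this antichain lie in exactly one member of $\mathcal L$, and by conjugacy so does $x$. Call this member $\lambda(x)$. The map $\lambda$ is onto, since every infinite antichain contains wide elements.

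Elements on one level are incomparable. If $\lambda(x)<B<\lambda(y)$, then $x\prec B\prec y$ and so $x<y$. This proves (L1). Each element has fewer than $r$ defects with each neighboring level. So the clusters have bounded degree and finite diameter, and are finite.

Let $x\in F$, let $A=\lambda(x)$, and suppose that $z\notin A$ is incomparable with $x$. Infinitely many $a\in A$ are conjugate to $x$. An automorphism that maps $x$ to $a$ fixes $A$; let $z_a$ be the image of $z$ under it. By Lemma 15, applied to these elements, $z$ is wide.

For $z\in Z$ we therefore have $z<x$ exactly if $z\prec\lambda(x)$, and $x<z$ exactly if $\lambda(x)\prec z$. Both $D(x)$ and $U(x)$ depend only on the level, which gives (L2), (L3), and (L4). □

### 4.3 The Layering of a (V + 2)-Free Poset

In this subsection $M$ is $(V+2)$-free. We use this assumption in the following form:

> $(*)$ For every antichain $A$, every element is below at most one member of $A$ or below all but at most one member of $A$.

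Indeed, suppose that $a$ is below $b,c\in A$ and not below $x,y\in A$. Then $x\not\le a$ and $y\not\le a$, because $a<b$. So the five elements induce $V+2$.

For an infinite antichain $A$, let $I(A)$ be the set of elements below all but at most one member of $A$. This set is downward closed and disjoint from $A$. By $(*)$ it does not change when $A$ is replaced by an infinite subset. Let $\mathcal L$ be the family of all sets $I(A)$.

**Lemma 19.** *The family $\mathcal L$ is linearly ordered by inclusion. If $I(A)\subsetneq I(B)$, then at most one member of $A$ lies outside $I(B)$.*

*Proof.* First suppose that $A\setminus I(B)$ and $B\setminus I(A)$ are both infinite. We show that $I(A)=I(B)$. Choose pairwise distinct elements $a_i\in A\setminus I(B)$ and $b_i\in B\setminus I(A)$ for $i\in\mathbb N$. Draw an arc from $i$ to $j\ne i$ if $a_i<b_j$ or $b_i<a_j$. By $(*)$, out-degrees are at most two, so some infinite set of indices has no arcs. Split it into two infinite halves, and take the $a_i$ from one half and the $b_j$ from the other. They form an antichain with infinitely many elements from each of $A$ and $B$. Hence $I(A)=I(B)$.

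Otherwise we may assume that almost all of $A$ lies in $I(B)$. Then $I(A)\subsetneq I(B)$. Suppose that distinct $a_1,a_2\in A$ lie outside $I(B)$, and take $a\in A\cap I(B)$. There are distinct $b,b'\in B$ that are above $a$ and above neither $a_1$ nor $a_2$. Then $\{b,b',a_1,a_2\}$ is an antichain with exactly two members above $a$, contradicting $(*)$. □

Let $A$ be an infinite antichain of conjugate elements. The members of $\mathcal L$ above $I(A)$ are nested, and each omits at most one element of $A$. So for all $a\in A$ with at most one exception, $I(A)$ is the largest member of $\mathcal L$ that omits $a$.

By conjugacy, every wide $x$ has a largest member of $\mathcal L$ that omits it. Call it $\lambda(x)$, and put $F_I=\lambda^{-1}(I)$. The preceding observation gives the following properties.

- The map $\lambda$ is onto $\mathcal L$, and every infinite antichain $A\subseteq F_I$ has $I(A)=I$.
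- Every $x\in F_I$ lies in an infinite antichain of conjugates of $x$ inside $F_I$. We call this a *fan through $x$*.

Since the members of $\mathcal L$ are downward closed, $x<y$ implies $\lambda(x)\le\lambda(y)$. An automorphism that maps one member of a fan to another fixes their common level. We use this to *transport* a configuration around $x$ to every member of a fan through $x$.

**Lemma 20.** *Let $b\in F_I$ and $z\in M$.*

1. *If $z<b$ and $z\notin I$, then $z$ is wide.*
2. *If $z\in I$ and $z\not<b$, then $z$ is wide and $\lambda(z)$ is the immediate predecessor of $I$.*
3. *If $z$ is incomparable with $b$ and some $a\in F_I$ is below both, then $z$ is wide and $\lambda(z)>I$.*

*Proof.* Let $A$ be a fan through $b$. For each $e\in A$, choose an automorphism that maps $b$ to $e$, and let $z_e$ be the image of $z$.

(1) The element $z_e$ is below $e$ and below no other member of $A$. So the $z_e$ form an infinite antichain.

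(2) The element $z_e$ is below all members of $A$ except $e$. Again the $z_e$ form an infinite antichain. Thus $z$ is wide, and $\lambda(z)<I$ because $z\in I$.

Suppose that some level lies strictly between $\lambda(z)$ and $I$. The same then holds for every $z_e$. So for distinct $e,f\in A$ there is a level $K<I$ that contains both $z_e$ and $z_f$. Write $K=I(C)$. Almost all $c\in C$ lie in $I$ and are above both $z_e$ and $z_f$. Such a $c$ is below $e$ or below $f$. This gives $z_e<e$ or $z_f<f$, a contradiction.

(3) Let $a_e$ be the image of $a$. Since $a_e\notin I$, it is below no member of $A$ other than $e$. Hence $z_e\not\le f$ for all $f\in A$. If two members $f,f'\neq e$ of $A$ were not below $z_e$, then $a_e$ and the antichain $\{e,z_e,f,f'\}$ would violate $(*)$. So $z_e$ is above all but at most two members of $A$.

By Lemma 15 the $z_e$ include an infinite antichain $B$, and $z$ is wide. We have $\lambda(z)\ge I$ since $a<z$. If $\lambda(z)=I$, then $B\subseteq F_I$ and $I(B)=I$. But some member of $A$ is below two members of $B$ and hence lies in $I(B)$, whereas $A\cap I=\emptyset$. □

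By part 3, each $F_I$ is $V$-free. We next examine how the components of consecutive levels interact. If $a\in F_I$ and $I$ has an immediate successor $J$, put
$$H(a)=\{y\in F_J\mid a\not<y\}.$$
If $I$ has no immediate successor, put $H(a)=\emptyset$. For a component $T$ of $F_I$, let $H(T)$ be the union of the sets $H(a)$ with $a\in T$.

**Lemma 21.** *Let $T$ be a component of $F_I$ and let $z\in Z$.*

1. *If $z$ is above one element of $T$, then it is above all of them.*
2. *Suppose that $H(T)\ne\emptyset$, and let $J$ be the successor of $I$. Then $H(T)$ is a chain that is downward closed in $F_J$, and $z$ is above $T$ if, and only if, $z\notin J$.*

*Proof.* (1) Let $a<z$ and $a<b$ with $a,b\in T$. By Lemma 20(3), $z$ is comparable with $b$. If $z<b$, then Lemma 20(1) gives $z\in I$ and so $a\in I$, which is false. Hence $b<z$. The statement follows because any two elements of $T$ have a common upper bound in $T$.

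(2) The set $H(a)$ is downward closed in $F_J$ and grows with $a$. Since $T$ is upward directed, the first assertion follows once we know that each $H(a)$ is a chain.

Let $y\in H(a)$ and let $A$ be a fan through $y$. Since $a\in J$, it is below every member of $A\setminus\{y\}$. Suppose that $y'\in H(a)$ is incomparable with $y$. No $e\in A\setminus\{y\}$ satisfies $e\le y'$, since then $a<y'$. Also, $y'\notin J$ is below at most one member of $A$. So $y$ and $y'$ form an antichain with two further members of $A$, and $a$ violates $(*)$.

For the second assertion, keep $a$, $y$, and $A$. If $z\in J$, then $z<y$ by Lemma 20(2), so $z$ is not above $a$.

Conversely, suppose that $z\notin J$ and that $z$ is not above $a$. Then $z$ is above no member of $A\setminus\{y\}$, and by Lemma 20(1) it is below no member of $A$. If $z$ were incomparable with $y$, then $a$ would violate $(*)$ for the antichain consisting of $z$, $y$, and two further members of $A$. Thus $y$ is the only member of $A$ below $z$.

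Transport $(a,y,z)$ to any $e\in A$ and repeat this argument with the same fan. We obtain a conjugate of $z$ that is above $e$ and above no other member of $A$. These conjugates form an infinite antichain, contradicting $z\in Z$. □

**Lemma 22.** *The map $\lambda$ is a layering.*

*Proof.* If $\lambda(x)<\lambda(y)$, then $x\in\lambda(y)$ and $y\not<x$. So (L1) follows from Lemma 20(2). Parts 1 and 2 of that lemma give $D(x)=Z\cap\lambda(x)$, which is (L2).

Every cluster is a union of components of levels. If $H(T)\ne\emptyset$, then this chain lies in a single component of the next level, which we call the *parent* of $T$. Every defect between different components joins a component to its parent. A cluster has finitely many levels, so repeatedly passing to parents leads from all of its components to one and the same component without a parent. This component consists exactly of the top elements. Now (L3) follows from the two parts of Lemma 21.

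In a configuration excluded by (L4), the elements $x_1$ and $x_2$ show that $z$ and $z'$ are incomparable. The $x_i$ are pairwise incomparable, so neither $z$ nor $z'$ is below $x_3$ or $x_4$. Hence $x_0$ and the antichain $\{z,z',x_3,x_4\}$ violate $(*)$. □

The induction below needs one more lemma for the case in which contracting clusters makes no progress.

**Lemma 23.** *If $M$ is a single cluster, then it has a uniform equivalence relation with more than one class and a decidable quotient.*

*Proof.* Let $T_0$ be the component of top elements. Call $y\in T_0$ *linear* if the elements of $T_0$ below $y$ form a chain. Since $T_0$ is $V$-free, being equal or comparable is an equivalence relation on the linear elements. Call its classes *legs*.

A leg $L$ is downward closed in $T_0$. An element $v\in T_0\setminus L$ that is above some $y\in L$ is above all of $L$. Indeed, any $y'>y$ in $L$ is comparable with $v$ by $V$-freeness, and $v<y'$ would put $v$ into $L$.

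If a component $T$ has the parent $T_0$, then $H(T)$ lies in one leg, by Lemma 21(2). Form one class from each leg, together with all such components $T$ for this leg and all their descendants. Let the other elements of $T_0$ be singleton classes. This equivalence relation is invariant. It has more than one class because $T_0$ is a whole level and so contains a fan.

All defects between different classes lie inside $T_0$. As $M$ is a single cluster, the color of an element determines its level. It follows that the relation is uniform. Its quotient is definable in the $V$-free poset obtained from $T_0$ by contracting each leg and coloring each point with the orbit of its class. That colored poset is $\aleph_0$-categorical, so Lemma 8 applies. □

### 4.4 Proof of Theorem 2

By duality we may assume that $P$ is $V+2$ or $C_2+r$. Suppose that the theorem fails for $P$, and choose a counterexample $M$ with the least number of orbits on pairs. Replacing its colors by its orbits changes neither the automorphism group nor decidability.

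Let $K\ne M$ be a class of an invariant equivalence relation. An automorphism that maps a tuple from $K$ into $K$ stabilizes $K$. So the colored poset induced on $K$ is $\aleph_0$-categorical. It has fewer orbits on pairs than $M$, since the orbits of inequivalent pairs do not meet $K^2$. Hence $K$ is decidable. By Lemma 10, we reach a contradiction as soon as we find a uniform equivalence relation with more than one class and a decidable quotient.

By Lemma 18 or Lemma 22, $M$ has a layering $\lambda$.

*Case 1: $E_\lambda$ Has More Than One Class.* Then $E_\lambda$ is such a relation, by Lemma 17.

*Case 2: $E_\lambda$ Has One Class, but There Are Several Clusters.* Then $Z=\emptyset$ and all clusters are similar, so the color of an element determines its level. The partition into clusters is uniform, and in its quotient each $R_{c,d}$ is either empty or inequality. The quotient is therefore definable in a pure set, and is decidable.

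*Case 3: $M$ Is a Single Cluster.* For $P=C_2+r$, the poset $M$ is finite by Lemma 18 and hence decidable. For $P=V+2$, Lemma 23 supplies the required relation.

Since a counterexample is infinite, these cases are exhaustive. □

## 5 All Other Forbidden Posets Leave Continuum Many Theories

We associate four posets with every infinite $\aleph_0$-categorical simple graph $\mathbf G$. In each construction, an element is specified by a bounded number of vertices and one of finitely many tags. An oligomorphic group of automorphisms of $\mathbf G$ acts on the poset, so the poset is $\aleph_0$-categorical. Moreover, $\mathbf G$ can be recovered from it. By Fact 7, each construction and its dual yield $2^{\aleph_0}$ pairwise non-isomorphic posets.

*Construction 1: Incidence.* Take the vertices and edges of $\mathbf G$, and put $e<v$ if $v$ is an end of $e$. The vertices are the maximal elements, so $\mathbf G$ can be recovered. There is no three-element chain, no element has more than two elements above it, and the comparability graph has no cycle of length four.

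*Construction 2: Intervals.* By Fact 4, choose a linear order $\prec$ such that $(\mathbf G,\prec)$ is $\aleph_0$-categorical. Take the intervals $[v,v]$ for the vertices $v$ and $[u,v]$ for the edges $\{u,v\}$ with $u\prec v$. Put $[u,v]<[u',v']$ if $v\prec u'$. As in every interval order, no four elements induce two disjoint, mutually incomparable copies of $C_2$.

An interval is of the form $[v,v]$ exactly if the elements incomparable with it form an antichain. The ends of any other interval are given by the least and the greatest such element incomparable with it. Thus $\mathbf G$ can be recovered.

*Construction 3: Non-Incidence.* Take the vertices and edges, and put $e<v$ if $v$ is not an end of $e$. Again the vertices are the maximal elements, and $\mathbf G$ can be recovered.

A copy of $V$ consists of an edge $e$ and vertices $u,v\notin e$. The only elements incomparable with all three are the two ends of $e$ and, if it exists, the edge $\{u,v\}$. This edge is below both ends of $e$. Hence the poset is $(V+3)$-free.

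*Construction 4: Four Layers.* Let $S$ be the set of pairs $(v,e)$ in which the vertex $v$ is an end of the edge $e$. Take four antichains
$$A=\{a_v\mid v\text{ a vertex}\},\qquad X=\{x_s\mid s\in S\},$$
$$Y=\{y_s\mid s\in S\},\qquad B=\{b_e\mid e\text{ an edge}\}.$$
The relations between consecutive layers are exactly
$$a_v<x_{(v,e)},\qquad x_s<y_t\ \text{ for } s\ne t,\qquad y_{(v,e)}<b_e.$$
In addition, put all of $A$ below all of $Y\cup B$, and all of $X$ below all of $B$. This relation is transitive, because any two elements at least two layers apart are comparable.

The layers are determined by the poset: $A$ is the set of minimal elements, $B$ is the set of maximal elements, and $X$ is the set of minimal elements of the rest. Incomparability between $X$ and $Y$ pairs $x_s$ with $y_s$. So the incidence relation of $\mathbf G$ can be recovered.

The poset induced on $A\cup X$ is $N$-free, since its comparability graph is a disjoint union of stars. The elements incomparable with $a_v$ lie in $A\cup X$. The elements incomparable with $x_s$ lie in $A\cup X$, except for $y_s$, which is above all the others. As $N$ has no greatest element, neither set contains a copy of $N$. The dual argument applies to the elements of $B$ and $Y$. Hence the poset is $(N+1)$-free.

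*Proof of Theorem 3.* Use Construction 4, Construction 3, and the dual of Construction 3, respectively. □

*Proof of Theorem 1.* Statement 3 implies statement 1 by Fact 5 and Theorem 2. Statement 1 implies statement 2 because there are only countably many decidable theories, and a countable $\aleph_0$-categorical poset is determined by its theory.

Now assume statement 2. Then $P$ embeds into some poset produced by each of the four constructions and by each of their duals.

By Construction 1 and its dual, $P$ has no three-element chain, and its comparability graph is bipartite, has maximum degree at most two, and has no cycle of length four. By Construction 2, this graph has no induced matching with two edges. So at most one of its components has an edge, and that component is a path with at most four vertices.

Thus $P$ is an antichain or one of $C_2+r$, $V+r$, $\Lambda+r$, and $N+r$. Theorem 3 forces $r\le2$ for $V$ and $\Lambda$, and $r=0$ for $N$. This is statement 3. □

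## 6 Conclusion

For a class of posets defined by one finite forbidden subposet, either all of its $\aleph_0$-categorical members are decidable or it has continuum many countable $\aleph_0$-categorical members. Theorem 1 tells the two cases apart for every forbidden poset. For $C_2+r$, $V+2$, and $\Lambda+2$, our proof obtains the members by finitely many substitutions from colored forests and from chains connected by staircases.

A natural next question concerns finitely many forbidden posets. Can one decide, given a finite list of finite posets, whether all $\aleph_0$-categorical posets that omit every member of the list have decidable theories?

## References

[1] R. P. Dilworth. A decomposition theorem for partially ordered sets. *Annals of Mathematics* 51 (1950), 161–166.

[2] A. Ehrenfeucht. There are continuum $\omega_0$-categorical theories. *Bulletin de l'Académie Polonaise des Sciences* 20 (1972), 425–427.

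[3] S. Feferman and R. L. Vaught. The first order properties of products of algebraic systems. *Fundamenta Mathematicae* 47 (1959), 57–103.

[4] W. Glassmire. There are $2^{\aleph_0}$ countably categorical theories. *Bulletin de l'Académie Polonaise des Sciences* 19 (1971), 185–190.

[5] C. W. Henson. Countable homogeneous relational structures and $\aleph_0$-categorical theories. *Journal of Symbolic Logic* 37 (1972), 494–500.

[6] W. Hodges. *Model Theory*. Cambridge University Press, 1993.

[7] J. G. Rosenstein. $\aleph_0$-categoricity of linear orderings. *Fundamenta Mathematicae* 64 (1969), 1–5.

[8] J. H. Schmerl. Decidability and $\aleph_0$-categoricity of theories of partially ordered sets. *Journal of Symbolic Logic* 45 (1980), 585–611.

[9] J. H. Schmerl. Decidability and finite axiomatizability of theories of $\aleph_0$-categorical partially ordered sets. *Journal of Symbolic Logic* 46 (1981), 101–120.

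[10] P. Simon. On dp-minimal ordered structures. *Journal of Symbolic Logic* 76 (2011), 448–460.
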